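\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\wideg}{\operatorname{wideg}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\LT}{\mathrm{LT}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\NumberTheoremsIn{subsection}

\title{Analytic boundaries via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
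Berger showed that the sup norm of a bounded holomorphic function on the $p$-adic open unit disk can be computed on the iterated roots of any Lubin-Tate-like power series. We give a short proof, for a larger class of power series, by applying Lagrange's interpolation formula to the powers of the function. We then recover Fresnel and de Mathan's theorem on the $p$-adic Fourier transform, and Berger's results on the Peano map and the character variety.
\end{abstract}

\subjclass{11S; 12J; 30G; 46S}

\keywords{analytic boundary; Lagrange interpolation; $p$-adic Fourier transform; Lubin-Tate group; character variety}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setlength{\baselineskip}{18pt}

\section*{Introduction}

\subsection*{Analytic boundaries}

Write $D = \MM_{\Cp}$ for the open unit disk of $\Cp$, and $\calE^+$ for the ring of power series over $\Cp$ with bounded coefficients. For $f \in \calE^+$ and $A \subset D$, put $\|f\|_A = \sup_{a \in A} |f(a)|$. The next two definitions come from \cite{Ber24}; the first is a variant of a notion studied in \cite{Bou10}.

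\begin{enonce*}{Definition}
An \emph{analytic boundary} is a set $A = \{a_n\}_{n \geq 1}$ of points of $D$, with $|a_n| \to 1$, such that $\| \cdot \|_A$ and $\| \cdot \|_D$ agree on $\calE^+$.
\end{enonce*}

\begin{enonce*}{Definition}
A series $P(X) = \sum_{n \geq 1} p_n X^n \in \OO_{\Cp}\dcroc{X}$ is \emph{LT-like} if $|p| \leq |p_1| < 1$ and if, for some power $q$ of $p$, the coefficient $p_q$ is a unit and $p_1$ divides $P(X) - p_q X^q$.
\end{enonce*}

Given $P \in X \cdot \OO_{\Cp}\dcroc{X}$, we denote by $\Lambda_n$ the set of zeroes in $D$ of the iterate $P^{\circ n}$, and by $\Lambda(P)$ the union of the $\Lambda_n$. Here is the main theorem of \cite{Ber24}, whose lettering we keep.

\begin{enonce*}{Theorem A}
The set $\Lambda(P)$ is an analytic boundary for every LT-like series $P$.
\end{enonce*}

The case $P(X) = (1+X)^p-1$ is the dual form of a theorem of Fresnel and de Mathan \cite{FdM74,FdM75,FdM78}, which is recalled below. The case of a Lubin-Tate group has recently been used by Colovi\'c \cite{Col26}, who quotes it from \cite{Ber24}, to determine the bounded functions on the character variety.

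The only earlier proof of theorem A known to us is Berger's, which adapts the method of Fresnel and de Mathan. It goes through an unbounded auxiliary function whose growth, and whose values on $\Lambda(P)$, must be controlled simultaneously. This calls for an existence theorem for functions with prescribed zeroes and almost optimal growth, estimates for the distances between the roots, a choice of well distributed sets of roots, and bounds for a trace operator.

The proof in this note uses none of these, and it needs fewer assumptions on $P$.

\begin{enonce*}{Definition}
A series $P \in X \cdot \OO_{\Cp}\dcroc{X}$ is an \emph{\'etale contraction} if its Weierstrass degree is finite and if there is a number $0 < \rho < 1$ such that $|P'(z)| = \rho$ for all $z \in D$.
\end{enonce*}

\begin{enonce*}{Theorem A$'$}
The set $\Lambda(P)$ is an analytic boundary for every \'etale contraction $P$.
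\end{enonce*}

This is theorem \ref{main}. It contains theorem A, and it also applies to the torsion points of any one-dimensional formal group of finite height over $\OO_{\Cp}$ (remark \ref{formal}).

\subsection*{Lagrange interpolation}

The argument runs as follows. Fix $x \in D \setminus \Lambda(P)$, and approximate $f(x)$ by interpolating $f$ at the points of $\Lambda_n$. The error is at most $|P^{\circ n}(x)| \cdot \|f\|_D$, which tends to $0$. The coefficient of $f(z)$ in Lagrange's formula has absolute value
\[ \frac{|P^{\circ n}(x)|}{|x-z| \cdot |(P^{\circ n})'(z)|}, \]
and this is bounded independently of $n$ and $z$, because $P^{\circ n}(x)$ and $(P^{\circ n})'(z)$ both decay like $\rho^n$. Hence $|f(x)| \leq C_x \|f\|_{\Lambda(P)}$ for all $f$. Replacing $f$ by its powers removes $C_x$.

Each ingredient is classical. The last step is Landau's trick for deducing the maximum principle from Cauchy's formula; powers are used in a similar way, for a different purpose, in \S 2.2 of \cite{Ber24}. The estimate for $P^{\circ n}(x)$ is the one behind the construction of Lubin's logarithm \cite{Lub94}, and it is noted in \S 1.2 of \cite{Ber24} that the derivative of an LT-like series is a unit of $\calE^+$. For interpolation of analytic functions on $D$, see for instance \cite{vdP74} and \cite{AE95}. Our contribution is the observation that these facts suffice.

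\subsection*{$p$-adic Fourier theory}

Let $F/\Qp$ be an extension of finite degree $d$, and let $X_{\tor}$ be the group of $\Cp$-valued characters of finite order of $(\OO_F,+)$. The Fourier transform $\calF : c^0(X_{\tor},\Cp) \to C^0(\OO_F,\Cp)$ sends a family $\{c_\kappa\}$ that tends to $0$ to the continuous function $\sum_\kappa c_\kappa \cdot \kappa$. Fresnel and de Mathan's theorem says that, for $F=\Qp$, this map identifies $C^0(\Zp,\Cp)$ isometrically with a quotient of $c^0(X_{\tor},\Cp)$. We obtain it, for all $F$, as theorem \ref{fdm}.

The other three theorems of \cite{Ber24} concern Schneider and Teitelbaum's character variety $\frX$, a curve in the open polydisk $\frB^d$, and the Peano map $T : C^0(\Zp,\Cp) \to C^0(\OO_F,\Cp)$. The definitions are recalled in \S \ref{fousec}.

\begin{enonce*}{Theorem B}
The map $T$ is onto, and it has a nonzero kernel when $F \neq \Qp$.
\end{enonce*}

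\begin{enonce*}{Theorem C}
A bounded function on $\frB^d$ and its restriction to $\frX$ have the same sup norm.
\end{enonce*}

\begin{enonce*}{Theorem D}
A bounded function on $\frX$ has the same sup norm on $X_{\tor}$ as on $\frX$.
\end{enonce*}

Theorem A$'$ occupies \S \ref{bdsec}, which is self-contained. In \S \ref{fousec}, we deduce the remaining statements from it.

\section{Interpolation and analytic boundaries}
\label{bdsec}

This section contains the complete proof of theorems A and A$'$.

\subsection{Bounded holomorphic functions}

For $f = \sum_{k \geq 0} f_k X^k \in \calE^+$, let $\|f\| = \sup_k |f_k|$. The Weierstrass degree $\wideg(g)$ of $g \in \OO_{\Cp}\dcroc{X}$ is the $X$-adic valuation of $g \bmod \MM_{\Cp}$. Since $\OO_{\Cp}$ is not noetherian, we recall why the usual proof of Weierstrass preparation applies to it.

\begin{prop}
\label{prep}
If $g \in \OO_{\Cp}\dcroc{X}$ and $m = \wideg(g)$ is finite, then $g = U W$ where $U \in \OO_{\Cp}\dcroc{X}^\times$ and $W$ is a monic polynomial of degree $m$ whose roots all lie in $D$.
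\end{prop}

\begin{proof}
Write $g = A + X^m V$ with $\|A\| < 1$ and $V$ a unit, and let $\tau(\sum_k h_k X^k) = \sum_k h_{k+m} X^k$. The map $h \mapsto 1 - \tau(hA/V)$ is a contraction of $\OO_{\Cp}\dcroc{X}$ for $\| \cdot \|$. Its fixed point $h$ satisfies $\|h-1\| < 1$, so it is a unit, and $W = hg/V$ satisfies $\tau(W) = 1$ and $\|W - X^m\| < 1$.
\end{proof}

\begin{lemm}
\label{lagrange}
Let $S \subset D$ be finite and nonempty, and let $W(X) = \prod_{z \in S} (X-z)$. If $f \in \calE^+$ and $x \in D \setminus S$, then
\[ \left| f(x) - \sum_{z \in S} \frac{W(x)}{(x-z) W'(z)} \cdot f(z) \right| \leq |W(x)| \cdot \|f\|. \]
\end{lemm}

\begin{proof}
As $W \in \OO_{\Cp}[X]$ is monic, Euclidean division gives $X^k = Q_k W + R_k$ with $Q_k \in \OO_{\Cp}[X]$ and $\deg R_k < \card S$. We have $R_k(z) = z^k$ for $z \in S$, so that by Lagrange's formula for $R_k$,
\[ x^k - \sum_{z \in S} \frac{W(x)}{(x-z) W'(z)} \cdot z^k = Q_k(x) W(x). \]
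Multiply by $f_k$ and sum over $k \geq 0$, noting that $|Q_k(x)| \leq 1$.
\end{proof}

\subsection{\'Etale contractions}

We first check that theorem A is a special case of theorem A$'$.

\begin{lemm}
\label{ltlike}
An LT-like series $P$ is an \'etale contraction, with $\rho = |p_1|$.
\end{lemm}

\begin{proof}
We have $\wideg(P) = q$, and $q \neq 1$ because $p_1$ is not a unit. Therefore $p_1$, which divides $p$, divides $q$, and $P'(X) \equiv q p_q X^{q-1} \equiv 0 \bmod{p_1}$. The series $P'/p_1$ thus belongs to $1 + X \cdot \OO_{\Cp}\dcroc{X}$, and its values on $D$ are units.
\end{proof}

\begin{rema}
\label{formal}
Let $G$ be a one-dimensional commutative formal group law over $\OO_{\Cp}$ whose reduction has finite height. Its normalized invariant differential $\omega(X) dX$ satisfies $\omega \in 1 + X \cdot \OO_{\Cp}\dcroc{X}$ and $\omega([p](X)) \cdot [p]'(X) = p \cdot \omega(X)$, see \S IV.4 of \cite{Sil09}. Hence $[p](X)$ is an \'etale contraction, with $\Lambda([p]) = G[p^\infty]$, whether or not it is LT-like.
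\end{rema}

For the rest of \S \ref{bdsec}, $P$ is an \'etale contraction, $\rho = |P'(0)|$ and $\Lambda = \Lambda(P)$.

\begin{lemm}
\label{decay}
If $r < 1$, there exists $N \geq 0$ such that $|P^{\circ n}(x)| = \rho^{n-N} |P^{\circ N}(x)|$ whenever $|x| \leq r$ and $n \geq N$.
\end{lemm}

\begin{proof}
We may assume that $r \geq \rho$. For $y \in D$, we have $|P(y) - P'(0) y| \leq |y|^2$. This shows that $|P(y)| \leq r |y|$ if $|y| \leq r$, and that $|P(y)| = \rho |y|$ if $|y| < \rho$. Any $N$ with $r^{N+1} < \rho$ therefore works.
\end{proof}

\subsection{Interpolation at the iterated roots}

We are ready to prove theorem A$'$.

\begin{theo}
\label{main}
If $P$ is an \'etale contraction, then $\Lambda$ is an analytic boundary.
\end{theo}

\begin{proof}
Let $q = \wideg(P)$, so that $q \geq 2$ and $\wideg(P^{\circ n}) = q^n$. Write $P^{\circ n} = U_n W_n$ as in prop \ref{prep}. Since $|U_n| = 1$ on $D$, the set of roots of $W_n$ is $\Lambda_n$, and for $x \in D$ and $z \in \Lambda_n$ we have
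\begin{equation}
\label{sizes}
|W_n(x)| = |P^{\circ n}(x)| \quad\text{and}\quad |W_n'(z)| = |(P^{\circ n})'(z)| = \rho^n,
\end{equation}
the last equality by the chain rule. In particular, $W_n$ has $q^n$ simple roots, and $\Lambda$ is countably infinite. By lemma \ref{decay}, the points of $\Lambda$ in a disk $|z| \leq r < 1$ all lie in a single finite set $\Lambda_N$. Hence $|z| \to 1$ as $z$ runs through $\Lambda$.

It remains to see that $|f(x)| \leq \|f\|_\Lambda$ for $f \in \calE^+$ and $x \in D \setminus \Lambda$. By the above, $\Lambda$ has no accumulation point in $D$, so that $\delta = \inf_{z \in \Lambda} |x-z|$ is $>0$. By \eqref{sizes} and lemma \ref{decay}, there is an $N$, depending on $x$, such that $|W_n(x)| \leq \rho^{n-N}$ for all $n \geq N$. Lemma \ref{lagrange} with $S = \Lambda_n$ then gives
\[ |f(x)| \leq \max \left( \frac{\rho^{n-N}}{\delta \rho^n} \cdot \|f\|_\Lambda, \ \rho^{n-N} \cdot \|f\| \right). \]
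Letting $n \to +\infty$, we find that $|f(x)| \leq C \|f\|_\Lambda$, where $C = \delta^{-1} \rho^{-N}$ does not depend on $f$. Applied to $f^k$, this inequality reads $|f(x)| \leq C^{1/k} \|f\|_\Lambda$, and we let $k \to +\infty$.
\end{proof}

\section{Applications to $p$-adic Fourier theory}
\label{fousec}

We now derive Fresnel and de Mathan's theorem and theorems B, C and D. In \cite{Ber24}, theorem C is a consequence of theorem B; here we go in the opposite direction.

\subsection{The Fourier transform}
\label{fousub}

Let $\calE_d^+$ be the ring of power series in $X_1,\hdots,X_d$ over $\Cp$ with bounded coefficients, that is, the ring of bounded functions on $\frB^d$. By the maximum principle (see chapter 6 of \cite{Rob00}, and induct on $d$), the sup $\|f\|$ of the absolute values of the coefficients of $f \in \calE_d^+$ is equal to $\sup_{y \in D^d} |f(y)|$.

Fix a $\Zp$-basis $a_1,\hdots,a_d$ of $\OO_F$. The continuous characters of $\OO_F$ are the maps $\chi_y : \sum_i x_i a_i \mapsto \prod_i (1+y_i)^{x_i}$ with $y \in D^d$, and $\chi_y \in X_{\tor}$ exactly when each $1+y_i$ is a $p$-power root of unity. By Mahler's theorem, the functions $\prod_i \binom{x_i}{k_i}$ form an orthonormal basis of $C^0(\OO_F,\Cp)$. Its dual, the space of measures on $\OO_F$, is therefore isometric to $\calE_d^+$, a measure $\mu$ corresponding to the series $f_\mu$ such that $f_\mu(y) = \mu(\chi_y)$. This is the Amice transform.

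\begin{prop}
\label{measures}
Every measure $\mu$ on $\OO_F$ satisfies $\|\mu\| = \sup_{\kappa \in X_{\tor}} |\mu(\kappa)|$.
\end{prop}

\begin{proof}
We have $\|\mu\| = \sup_{y \in D^d} |f_\mu(y)|$. If all the variables but one are given values in $D$, then $f_\mu$ becomes an element of $\calE^+$. Apply theorem \ref{main}, with $P(X) = (1+X)^p-1$, to each variable in turn.
\end{proof}

To dualize this statement, we use the Hahn-Banach theorem for spaces of countable type (theorem 3.16 of \cite{vR78}) in the following form. If $(Y,\nu)$ is a $\Cp$-Banach space having a dense subspace of countable dimension, and if $y \in Y \setminus \{0\}$ and $t>1$, then there is a linear form $\ell$ on $Y$ with $\ell(y) = 1$ and $|\ell(w)| \leq t \cdot \nu(w)/\nu(y)$ for all $w \in Y$. The next lemma is a standard consequence.

\begin{lemm}
\label{dual}
Let $u : V \to Y$ be a linear map of norm $\leq 1$ between $\Cp$-Banach spaces, with $Y$ of countable type. If $\|\ell \circ u\| = \|\ell\|$ for all $\ell \in Y'$, then $u$ is surjective and $V / \ker u \to Y$ is an isometry.
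\end{lemm}

\begin{proof}
The formula $\nu(y) = \inf_{v \in V} \max(\|v\|, 2\|y-u(v)\|)$ defines an ultrametric norm on $Y$, with $\|y\| \leq \nu(y) \leq 2\|y\|$ and $\nu(u(v)) \leq \|v\|$. Take $y \neq 0$ and $t>1$, and let $\ell$ be as above. We have $\|\ell\| = \|\ell \circ u\| \leq t/\nu(y)$, so that $1 = |\ell(y)| \leq t \|y\|/\nu(y)$. Letting $t \to 1$ gives $\nu(y) = \|y\|$.

Now fix $1<t<2$. For every $y \in Y$, there is thus a $v \in V$ with $\|v\| \leq t \|y\|$ and $\|y-u(v)\| \leq (t/2) \|y\|$. Repeating this with $y-u(v)$ in place of $y$, and so on, we obtain a convergent series in $V$ whose sum is a preimage of $y$ of norm $\leq t\|y\|$.
\end{proof}

\begin{theo}
\label{fdm}
The Fourier transform induces an isometry from $c^0(X_{\tor},\Cp) / \ker \calF$ onto $C^0(\OO_F,\Cp)$.
\end{theo}

\begin{proof}
For a measure $\mu$, we have $\|\mu \circ \calF\| = \sup_{\kappa \in X_{\tor}} |\mu(\kappa)|$. This equals $\|\mu\|$ by prop \ref{measures}, so that lemma \ref{dual} applies.
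\end{proof}

\subsection{The character variety}

Choose a uniformizer $\pi$ of $F$ and a Lubin-Tate formal group law $\LT$ over $\OO_F$ for $\pi$. Define polynomials $P_n$ by $\sum_{n \geq 0} P_n(Y) X^n = \exp(Y \log_{\LT}(X))$. The $\Cp$-points of the character variety $\frX \subset \frB^d$ are the locally $F$-analytic characters of $\OO_F$; they include $X_{\tor}$, whose elements are locally constant. All functions on $\frX$ are taken over $\Cp$.

We use the following results of Schneider and Teitelbaum (\S 3 and \S 4 of \cite{ST01}). There is a period $\Omega \in \OO_{\Cp}$ such that $|P_n(a\Omega)| \leq 1$ for all $a \in \OO_F$ and $n \geq 0$, and such that the map $z \mapsto \kappa_z$, where $\kappa_z(a) = \sum_{n \geq 0} P_n(a\Omega) z^n$, is an isomorphism from the open unit disk $\frB$ to $\frX$ over $\Cp$. It takes $\LT[\pi^\infty]$ onto $X_{\tor}$.

The two items below are theorems C and D.

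\begin{theo}
\label{charvar}
Let $\res_{\frX}$ denote restriction from $\frB^d$ to $\frX$.
\begin{enumerate}
\item If $f \in \calE_d^+$, then $\| \res_{\frX} f \|_{\frX} = \|f\|$.
\item If $g$ is a bounded function on $\frX$, then $\|g\|_{\frX} = \|g\|_{X_{\tor}}$.
\end{enumerate}
\end{theo}

\begin{proof}
We have $X_{\tor} \subset \frX \subset \frB^d$, and prop \ref{measures} says that $f$ has the same sup norm on the first and on the last of these sets. This gives (1). For (2), the function $z \mapsto g(\kappa_z)$ belongs to $\calE^+$, and we apply theorem \ref{main} to the LT-like series $[\pi](X)$.
\end{proof}

\subsection{The Peano map}

Berger's map $T : C^0(\Zp,\Cp) \to C^0(\OO_F,\Cp)$ is the continuous linear map that sends $x \mapsto \binom{x}{n}$ to $a \mapsto P_n(a\Omega)$ for all $n \geq 0$. Its norm is $\leq 1$. If $\mu$ is a measure on $\OO_F$, the Amice transform of $\mu \circ T$ takes at $z \in D$ the value $\sum_n \mu(P_n(\cdot\,\Omega)) z^n = \mu(\kappa_z)$. In other words, the dual map $T' : \calE_d^+ \to \calE^+$ is $\res_{\frX}$, written in the coordinate $z$, as was observed in \cite{Ber24}. We end with theorem B.

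\begin{coro}
The map $T$ is surjective. If it is injective, then $F = \Qp$.
\end{coro}

\begin{proof}
By (1) of theorem \ref{charvar}, $T'$ preserves norms. Lemma \ref{dual} shows that $T$ is surjective, and that it is an isometric isomorphism if it is injective. In that case, $T' = \res_{\frX}$ is an isomorphism of $\Cp$-algebras $\calE_d^+ \to \calE_1^+$. Let $I_d = (X_1,\hdots,X_d) \subset \calE_d^+$ be the ideal of functions that vanish at the origin. Since $\kappa_0 = \chi_0$, we have $T'(I_d) = I_1$, and hence $d = \dim_{\Cp} I_d/I_d^2 = \dim_{\Cp} I_1/I_1^2 = 1$.
\end{proof}

\end{document}
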